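\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hidden Markov Models inside their Varieties:\\ The Optimal Rate of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
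A process satisfies all polynomial invariants of the $r$-state hidden Markov model exactly when its Hankel matrix has rank at most $r$. It has been known since the 1960s that such a process need not be an HMM with any finite number of states.

This paper determines how many hidden states are needed to approximate it. Its main contributions are (1) the \emph{optimal rate of approximate realization}: for every $r\ge3$, the worst-case relative entropy rate from a stationary process of rank $r$ to the $k$-state model has order exactly $k^{-2/(r-2)}$, already for binary processes; (2) the optimal rate $k^{-1/(D-1)}$ for processes generated by a $D$-dimensional quantum memory; and (3) a \emph{single} process, generated by one qubit, whose approximation error decays only polynomially in $k$. At finite length $n$, we find that distributions of tensor train rank $r\ge4$ need nonnegative tensor train rank $\Theta(n^{(r-2)/2})$ in the worst case, for any fixed error in total variation. The lower bounds hold against all HMMs.
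\end{abstract}

\section{Introduction}

The algebraic approach to \emph{model selection} replaces a statistical model by its Zariski closure and tests the equations of that variety. For HMMs with two hidden states, this program was developed by Sch\"onhuth \cite{Sch} and Critch \cite{Cri}. Critch also exhibited a probability distribution on the variety which is not in the model, and proposed the study of models with more hidden states. We ask what the equations can tell us in that generality. If a process satisfies every equation of the $r$-state model, how many hidden states does it take to describe it?

The exact form of this question is the \emph{realization problem}, which grew out of the work of Blackwell and Koopmans \cite{BK} and Gilbert \cite{Gil}. Dharmadhikari \cite{Dha} and Heller \cite{Hel} characterized HMMs by the existence of an invariant polyhedral cone. Fox and Rubin \cite{FR} and Dharmadhikari and Nadkarni \cite{DN} found processes of finite rank which are not HMMs; see \cite{And,Vid} for surveys. One must therefore settle for \emph{approximate realization}. Finesso, Grassi and Spreij \cite{FGS} formulate this as minimizing the relative entropy rate over HMMs of a given size, and propose an algorithm. To our knowledge, the optimal dependence of the error on the size was not known.

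The same question arises for quantum memories and tensor networks. There are quantum processes with no exact HMM \cite{MW}. The closest earlier result to ours is due to Fanizza, Lumbreras and Winter \cite{FLW}. They use the eigenvalues of nonnegative matrices to show that \emph{exact} realizations of certain qubit processes with noise $\varepsilon$ need $\Omega(\varepsilon^{-1/2})$ states. Glasser et al.\ \cite{GSP} separate exact real, nonnegative and quantum tensor train ranks, while De las Cuevas, Klingler and Netzer \cite{DKN} show that many such separations disappear under approximation in suitable norms.

In Section~\ref{sec-rate} we solve the worst-case problem up to constants. For each $r\ge 3$,
\[
\sup_{P\text{ stationary of rank}\le r}\ \ \inf_{Q\text{ an HMM with }k\text{ states}}\ \KL(P\|Q)\;=\;\Theta\big(k^{-2/(r-2)}\big),
\]
where $\KL$ is relative entropy per letter. The upper bound is short. It combines the cone construction of \cite{Dha,Hel} with the approximation of convex bodies by polytopes \cite{NNR}.

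The main work is the lower bound. A general HMM does not come from a polytope with $k$ vertices in the state space of $P$. It can have much larger rank, and its hidden state can anticipate its future output. We show that these freedoms gain at most a constant factor. The key is a Tracking Lemma, proved in Section~\ref{sec-track}, which bounds how long any $k$-state process can keep track of a vector that is rotated by the letters it emits.

The extremal process depends on $k$. Section~\ref{sec-single} gives one fixed process of rank at most $4$ whose error is at least a fixed negative power of $k$. Section~\ref{sec-app} draws consequences for tensor trains and model selection, and lists what remains open.

\section{Definitions}

Throughout, alphabets are finite and logarithms are natural. The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the rank or dimension, but never on the number of hidden states or the length.

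\subsection{Processes, models, and varieties}

A \emph{process} on an alphabet $A$ is a function $P:A^*\to[0,1]$ with $P(\emptyset)=1$ and $\sum_aP(wa)=P(w)$. It is \emph{stationary} if also $\sum_aP(aw)=P(w)$. We write $P^n$ for its distribution on $A^n$.

\begin{defn}
A \textbf{$k$-state HMM} is a process
\[
Q(a_1\cdots a_n)=\pi M_{a_1}\cdots M_{a_n}\one ,
\]
where $\pi$ is a probability vector and the $M_a$ are nonnegative $k\times k$ matrices whose sum is stochastic. In an \textbf{inhomogeneous} HMM the matrices may also depend on the position.
\end{defn}

Thus there are hidden states $Z_0,Z_1,\dots$ and letters $Y_1,Y_2,\dots$ with $\Pr(Y_t=a,Z_t=j\mid Z_{t-1}=i)=M_a(i,j)$. Given $Z_t$, the past and the future are independent. The parametrization by transition and emission matrices used in \cite{Cri} is the case $M_a(i,j)=E_{ia}T_{ij}$. Every $k$-state HMM has that form with the $k|A|$ hidden states $(Y_t,Z_t)$, so on a fixed alphabet our rates hold for both conventions.

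The \emph{$r$-state hidden Markov variety} on $n$ nodes is the Zariski closure of the set of all $Q^n$, for $Q$ an $r$-state HMM. The \emph{rank} of $P$ is the rank of its Hankel matrix $(P(vw))_{v,w\in A^*}$.

\subsection{Convex realizations}

\begin{defn}
A \textbf{convex realization} consists of a finite-dimensional real vector space, a linear functional $u$, a nonempty compact convex set $K\subset\{u=1\}$, and linear maps $\tau_a$ which preserve the cone over $K$ and satisfy $\sum_au\circ\tau_a=u$. Each $x\in K$ generates the process
\[
P_x(a_1\cdots a_n)=u(\tau_{a_n}\cdots\tau_{a_1}x).
\]
A process is \textbf{$D$-dimensional quantum} if it arises in this way with $K$ the set of $D\times D$ density matrices, $u$ the trace, and the $\tau_a$ completely positive.
\end{defn}

The rank of $P_x$ is at most $\dim K+1$. The converse is classical.

\begin{prop}\label{res-cone}
A process of rank $r$ has a convex realization with $\dim K=r-1$. A process has rank at most $r$ if and only if $P^n$ lies on the $r$-state hidden Markov variety for every $n$.
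\end{prop}

\begin{proof}
The conditional processes $w\mapsto P(vw)/P(v)$ span an $r$-dimensional space. Let $K$ be their closed convex hull, and put $u(x)=x(\emptyset)$ and $(\tau_ax)(w)=x(aw)$. This is a convex realization of $P$.

In a basis chosen from $K$, it gives $P(a_1\cdots a_n)=\pi M_{a_1}\cdots M_{a_n}\one$ with real entries, $\pi\one=1$ and $\sum_aM_a\one=\one$. The nonnegative parameters are Zariski dense in this affine space, so $P^n$ lies on the variety. Conversely, the Hankel minors of size $r+1$ vanish on the $r$-state model.
\end{proof}

\subsection{Distances between processes}

We write $\TV$ for half the $\ell^1$ distance, and
\[
\KL(P\|Q)=\limsup_{n\to\infty}\frac1n\sum_{|w|=n}P(w)\log\frac{P(w)}{Q(w)} .
\]
The following standard argument turns a separation on one block into a rate.

\begin{lem}\label{res-amp}
Consider a convex realization with $K=\conv\cX$, where each $\tau_a$ sends points of $\cX$ to nonnegative multiples of points of $\cX$. Let $\mathcal Q$ be either the class of $k$-state HMMs or the class of inhomogeneous ones. Suppose $\TV(P_x^n,Q^n)\ge\Delta$ for all $x\in\cX$ and $Q\in\mathcal Q$. Then
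\begin{enumerate}
\item[(1)] $\TV(P_x^{jn},Q^{jn})\ge1-e^{-j\Delta^2/2}$ for all such $x,Q$ and all $j\ge1$;
\item[(2)] for some $x_*\in K$, the process $P_{x_*}$ is stationary and $\KL(P_{x_*}\|Q)\ge\Delta^2/n$ for all $Q\in\mathcal Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\beta_n(P,Q)=\sum_{|w|=n}\sqrt{P(w)Q(w)}$, so that $1-\TV\le\beta_n\le\sqrt{1-\TV^2}$. Both $\{P_x:x\in\cX\}$ and $\mathcal Q$ are closed under conditioning on a prefix. Hence $\beta_{jn}(P_x,Q)\le e^{-j\Delta^2/2}$, which gives (1).

The affine map $\sum_a\tau_a:K\to K$ has a fixed point $x_*$, and $P_{x_*}$ is stationary. Since $x_*$ is a finite mixture of points of $\cX$, we have $\beta_{jn}(P_{x_*},Q)\le Ce^{-j\Delta^2/2}$. By Jensen's inequality, the relative entropy on $jn$ letters is at least $-2\log\beta_{jn}$. This gives (2).
\end{proof}

\section{The optimal rate of approximate realization}\label{sec-rate}

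\begin{thm}[Approximate Realization Theorem]\label{res-main}
Let $r\ge3$.
\begin{enumerate}
\item[(1)] For every process $P$ of rank at most $r$ and every $0<\varepsilon<\frac12$, there is a stationary HMM $Q$ with at most $(C/\varepsilon)^{(r-2)/2}$ states such that
\begin{equation}\label{eqn-dom}
Q(w)\ge\varepsilon(1-\varepsilon)^{2|w|+1}P(w)\qquad\text{for every word }w.
\end{equation}
In particular $\KL(P\|Q)\le3\varepsilon$. Here $C$ is an absolute constant.
\item[(2)] For every $k\ge 1$ there is a stationary binary process $P$ of rank at most $r$ such that
\[
\KL(P\|Q)\ge c_r\,k^{-2/(r-2)}\qquad\text{for every $k$-state HMM }Q.
\]
\end{enumerate}
\end{thm}

A $D$-dimensional quantum process can have rank $D^2$, but its exponent is governed by $D$.

\begin{thm}[Quantum Simulation Theorem]\label{res-quant}
Let $D\ge2$.
\begin{enumerate}
\item[(1)] For every $D$-dimensional quantum process $P$ and every $0<\varepsilon<\frac12$, some stationary HMM with at most $C_D\,\varepsilon^{-(D-1)}$ states satisfies \eqref{eqn-dom}.
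\item[(2)] For every $k\ge1$ there is a stationary binary $D$-dimensional quantum process $P$ with $\KL(P\|Q)\ge c_D\,k^{-1/(D-1)}$ for every $k$-state HMM $Q$.
\end{enumerate}
\end{thm}

We prove both theorems in this section, apart from the Tracking Lemma.

\subsection{Rounding to a polytope}

\begin{lem}\label{res-round}
In a convex realization, suppose $o,x_1,\dots,x_k\in K$ satisfy $(1-\varepsilon)K+\varepsilon o\subset\conv\{x_1,\dots,x_k\}$. Then for each $x\in K$, some stationary $k$-state HMM satisfies \eqref{eqn-dom} with $P=P_x$.
\end{lem}

\begin{proof}
Since $\tau_ax_i\in u(\tau_ax_i)K$, there are numbers $M_a(i,j)\ge0$ and a probability vector $\pi$ with
\[
(1-\varepsilon)\tau_ax_i+\varepsilon\,u(\tau_ax_i)\,o=\sum_jM_a(i,j)\,x_j,
\qquad (1-\varepsilon)x+\varepsilon o=\sum_j\pi_jx_j .
\]
Applying $u$ shows that $\sum_aM_a$ is stochastic. Write $M_w$ for the product along a word $w$. Since $P_x(w)$ is linear in $x$ and nonnegative on $K$, induction on $|w|$ gives $(M_w\one)_i\ge(1-\varepsilon)^{|w|}P_{x_i}(w)$. Hence
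\[
\pi M_w\one\ge(1-\varepsilon)^{|w|+1}P_x(w).
\]
Now put $M_a'=(1-\varepsilon)M_a+\varepsilon(M_a\one)\pi$. Any stationary vector $\pi'$ of $\sum_aM'_a$ satisfies $\pi'\ge\varepsilon\pi$. So $Q(w)=\pi'M'_w\one$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{res-main}(1) and \ref{res-quant}(1)]
Nasz\'odi, Nazarov and Ryabogin \cite{NNR} proved the following. If $K\subset\RR^d$ is a convex body with centroid $0$ and $0<\varepsilon<\frac12$, then some polytope with at most $e^{O(d)}\varepsilon^{-(d-1)/2}$ vertices lies between $(1-\varepsilon)K$ and $K$. Apply this to the realization of Proposition~\ref{res-cone}, with $o$ its centroid.

In the quantum case, put $\delta^2=\varepsilon/D$. Complex projective space $\mathbb P^{D-1}$ has real dimension $2D-2$. So there are at most $C\delta^{-(2D-2)}$ unit vectors $\psi_i$ such that every unit vector $\psi$ has $|\ip{\psi}{\psi_i}|^2\ge1-\delta^2$ for some $i$. Let $H$ be Hermitian, with eigenvalues $\lambda_1\ge\dots\ge\lambda_D$ of mean $\bar\lambda$. Then $\lambda_1-\lambda_D\le D(\lambda_1-\bar\lambda)$, so
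\[
\max_i\ip{\psi_i}{H\psi_i}\ge\lambda_1-\delta^2(\lambda_1-\lambda_D)\ge(1-\varepsilon)\lambda_1+\varepsilon\bar\lambda .
\]
Comparing support functions, we see that Lemma~\ref{res-round} applies with $o=I/D$ and $x_i=\psi_i\psi_i^*$.
\end{proof}

\subsection{Weakly measured rotations}\label{sec-weak}

The extremal processes use the alphabet $\{\pm1\}$. Each letter rotates a hidden unit vector, and also reveals a little information about it.

\begin{defn}\label{def-weak}
Let $\cX\subset\RR^d$ be a compact set of unit vectors, preserved by two orthogonal maps $R_{\pm}$. Let $e$ be a unit vector, let $0<\eta<1$, and let $b_\pm:\cX\to\cX$. From the state $x$, emit $y\in\{\pm1\}$ with probability
\[
p_y(x)=\tfrac12\big(1+\eta y\ip ex\big)
\]
and move to $R_yb_y(x)$. We call this a \textbf{weakly measured rotation} of strength $\eta$ if each map $(1,x)\mapsto p_y(x)\,(1,R_yb_y(x))$ extends linearly to $\RR^{1+d}$, and
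\begin{equation}\label{eqn-gentle}
\Big|\sum_yp_y(x)b_y(x)-x\Big|\le3\eta^2\qquad(x\in\cX).
\end{equation}
\end{defn}

This is a convex realization of the kind used in Lemma~\ref{res-amp}, and its processes have rank at most $d+1$. We need two examples.

\medskip\noindent\textbf{The spherical example.} Let $\cX$ be the unit sphere. Put $B=ee^\top+\sqrt{1-\eta^2}\,(I-ee^\top)$ and
\[
b_y(x)=\frac{\eta ye+Bx}{1+\eta y\ip ex}.
\]
With $s=\ip ex$, the numerator has squared length $(\eta y+s)^2+(1-\eta^2)(1-s^2)=(1+\eta ys)^2$, so $b_y(x)\in\cX$. Linearity is clear, and the left side of \eqref{eqn-gentle} is $|Bx-x|\le\eta^2$.

\medskip\noindent\textbf{The quantum example.} Identify $\RR^d$, where $d=D^2-1$, with the traceless Hermitian matrices under the Hilbert--Schmidt norm. Put $\kappa=\sqrt{1-1/D}$. Represent a density matrix $\sigma$ by $x=(\sigma-I/D)/\kappa$, and let $\cX$ correspond to the pure states. Let $R_\pm$ be conjugations by unitary matrices.

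The matrix $H=e/\kappa$ satisfies $\tr(H\sigma)=\ip ex$, and so $\|H\|\le1$. Put $A_y=\sqrt{(I+\eta yH)/2}$, and let $b_y$ send $\sigma$ to $A_y\sigma A_y/p_y$. This gives a $D$-dimensional quantum process. To check \eqref{eqn-gentle}, write $A_y=(V+yW)/\sqrt2$ with $W=\frac12(\sqrt{I+\eta H}-\sqrt{I-\eta H})$ and $V=\sqrt{I-W^2}$. Then $\|I-V\|\le\|W\|^2\le\eta^2/2$. Hence $\sum_yA_y\sigma A_y=V\sigma V+W\sigma W$ lies within $\frac32\eta^2\le3\kappa\eta^2$ of $\sigma$.

\subsection{The rotated vector can be read later}

For a word $w=y_1\cdots y_t$, put $\rho(w)=R_{y_t}\cdots R_{y_1}$, and abbreviate $\rho_t=\rho(Y_1\cdots Y_t)$. Let $U$ be the process of fair coin flips. Given an integer $T\ge1$, we always choose the strength by
\begin{equation}\label{eqn-eta}
\eta=\sqrt{\alpha/T},\qquad \alpha=(24d)^{-2}.
\end{equation}

\begin{lem}[Signal Lemma]\label{res-signal}
Consider a weakly measured rotation of strength \eqref{eqn-eta} such that
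\begin{equation}\label{eqn-equi}
\frac1T\sum_{t=j}^{j+T-1}\EE_U\ip{\rho_tx}{e}^2\ge\frac1{2d}\qquad(x\in\cX,\ 0\le j\le T).
\end{equation}
Put $c_1=\alpha/(256d^2)$. There is a map $\varphi$ from $\{\pm1\}^T$ to the unit ball of $\RR^d$ such that
\[
\EE_{P_x}\ip{\rho_jx}{\varphi(Y_{j+1},\dots,Y_{j+T})}\ge c_1\qquad(x\in\cX,\ 0\le j\le T).
\]
Moreover, $P_x(\cB)\le2\sqrt{U(\cB)}$ for every event $\cB$ determined by the first $2T$ letters.
\end{lem}

\begin{proof}
Let $x_t$ be the state after $t$ letters. The density of $P_x^{2T}$ with respect to $U^{2T}$ is $L=\prod_{t\le2T}(1+\eta Y_t\ip e{x_{t-1}})$, and
\[
\EE_UL^2\le(1+\eta^2)^{2T}\le e^{2\alpha}.
\]
Cauchy--Schwarz gives the last assertion, and also $\EE_U|L-1|\le2\sqrt\alpha$.

The remaining expectations are under $P_x$. Put $\xi_t=\rho_t^{-1}x_t$ and $e_t=\rho_{t-1}^{-1}e$. By \eqref{eqn-gentle}, the mean of $\xi_t$ given the first $t-1$ letters is within $3\eta^2$ of $\xi_{t-1}$. Since $\xi_t$ is a unit vector,
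\begin{equation}\label{eqn-drift}
\EE|\xi_t-x|^2=2-2\EE\ip{\xi_t}x\le6t\eta^2\le12\alpha\qquad(t\le2T).
\end{equation}
The mean of $Y_t$ given the first $t-1$ letters is $\eta\ip{e_t}{\xi_{t-1}}$. Define
\[
\Phi(y_1,\dots,y_T)=T^{-1/2}\sum_{t=1}^Ty_t\,\rho(y_1\cdots y_{t-1})^{-1}e .
\]
Evaluated at $(Y_{j+1},\dots,Y_{j+T})$, this satisfies $\rho_j^{-1}\Phi=T^{-1/2}\sum_{t=j+1}^{j+T}Y_te_t$. Using \eqref{eqn-drift}, the bound on $\EE_U|L-1|$, and \eqref{eqn-equi}, we get
\[
\EE\ip{\rho_jx}\Phi=\frac{\sqrt\alpha}T\sum_{t=j+1}^{j+T}\EE\big[\ip x{e_t}\ip{e_t}{\xi_{t-1}}\big]
\ge\sqrt\alpha\Big(\frac1{2d}-2\sqrt\alpha-\sqrt{12\alpha}\Big)\ge\frac{\sqrt\alpha}{4d}.
\]
The martingale part of $\rho_j^{-1}\Phi$ has $L^2$ norm at most $1$, and the predictable part has length at most $\sqrt\alpha$. So $\EE|\Phi|^2\le4$. Put $M=32d/\sqrt\alpha$, and let $\varphi=\Phi/M$ when $|\Phi|\le M$ and $\varphi=0$ otherwise. Discarding the event $|\Phi|>M$ costs at most $4/M=\sqrt\alpha/(8d)$. What remains, after division by $M$, is at least $c_1$.
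\end{proof}

\subsection{Choosing the rotations}\label{sec-groups}

For the spherical example with $d\ge3$, let $G=SO(d)$, except that for $d=4$ we take $G=SU(2)$ acting on $\CC^2$. Put $m=d-1$. For the quantum example, let $G=SU(D)$ act by conjugation, and put $m=2D-2$. In each case $G$ is a connected compact group with simple Lie algebra, acting irreducibly on $\RR^d$. Let $\mu$ be its Haar probability measure.

\begin{lem}\label{res-orbit}
For all $x,x'\in\RR^d$ with $x\ne0$, and all $s>0$, we have $\mu\{g:|gx-x'|\le s\}\le C(s/|x|)^m$.
\end{lem}

\begin{proof}
We may assume $|x|=1$. In the spherical case $G$ is transitive on the sphere, and this is the measure of a cap.

In the quantum case, translation in $G$ reduces us to $x'=x$, at the cost of doubling $s$. Since $x$ is traceless of norm one, two consecutive eigenvalues differ by at least $D^{-3/2}$. Let $E$ be the spectral projection above this gap, of rank $j$. Comparing entries in an eigenbasis of $x$ gives $|[g,x]|\ge D^{-3/2}|[g,E]|$. Thus $gEg^*$ is confined to a ball of radius $Cs$ in a Grassmannian of real dimension $2j(D-j)\ge m$.
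\end{proof}

We use the spectral gap theorem of Benoist and de Saxc\'e \cite[Theorem 1.2]{BdS}, due for $SU(D)$ to Bourgain and Gamburd \cite{BG}. We need it only in the following form. Suppose a symmetric probability measure on $G$ is supported on finitely many matrices with algebraic entries, which generate a dense subgroup. Then its averaging operator has norm less than $1$ on the mean-zero functions in $L^2(G)$.

\begin{prop}\label{res-gap}
There are $R_\pm\in G$ and $\lambda<1$ with the following property. In every unitary representation of $G$, the operators $\cA=\frac12(R_++R_-)$ and $\Pi=\int g\,d\mu(g)$ satisfy $\|\cA^\ell-\Pi\|\le C\lambda^\ell$ for all $\ell\ge0$.
\end{prop}

\begin{proof}
We first find $g,h$ such that $h$ and $g^{-1}hg$ generate a dense subgroup. Let $h$ topologically generate a maximal torus, with Lie algebra $\mathfrak t$. Choose $g$ so that $g^{-1}\mathfrak tg$ contains an element with nonzero component in every root space of $\mathfrak t$. Then $\mathfrak t$ and $g^{-1}\mathfrak tg$ generate the Lie algebra of $G$, as required. In a connected semisimple Lie group, the pairs generating a dense subgroup form an open set (see \cite{BrG}). So we may perturb $g$ and $h$ to have algebraic entries.

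Put $R_+=g$ and $R_-=gh$. Then $(\cA^2)^*\cA^2$ is the averaging operator of a symmetric measure whose support contains $h$ and $g^{-1}hg$. By the spectral gap theorem, $\|\cA^2\|$ is bounded away from $1$ over all nontrivial irreducible representations.
\end{proof}

Fix these rotations. By irreducibility $\Pi(xx^\top)=I/d$ for each unit vector $x$, so $\EE_U\ip{\rho_tx}e^2=1/d+O(\lambda^t)$. Hence \eqref{eqn-equi} holds for all large $T$.

\subsection{The lower bounds}

The next lemma says that a small HMM can keep track of $\rho_Tx$ only by emitting very atypical words.

\begin{lem}[Tracking Lemma]\label{res-track}
Let $G$, $m$ and $R_\pm$ be as in Section~\ref{sec-groups}, and let $0<\gamma<1$. There are constants $\ell$ and $C_\gamma$ with the following property. Let $Q$ be an inhomogeneous $k$-state HMM on $\{\pm1\}$, let $x$ be a unit vector, and let $T\ge C_\gamma k^{2/m}$ be a multiple of $\ell$. Then there is a set $\cB\subset\{\pm1\}^T$ such that
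\[
U(\cB)\le\gamma^2\qquad\text{and}\qquad\EE_Q\big|\EE_Q[\rho_Tx\mid Z_T]\big|\le Q(\cB)+2\gamma .
\]
\end{lem}

\begin{cor}\label{res-sep}
Consider the spherical example with $d\ge3$ or the quantum example, with these rotations and with strength \eqref{eqn-eta}. There are constants $\ell,C$ such that if $T\ge Ck^{2/m}$ is a multiple of $\ell$, then
\[
\TV(P_x^{2T},Q^{2T})\ge c_1/6
\]
for all $x\in\cX$ and all inhomogeneous $k$-state HMMs $Q$.
\end{cor}

\begin{proof}
Let $\Delta$ be this distance. Take $\gamma=c_1/8$ and $\varphi=\varphi(Y_{T+1},\dots,Y_{2T})$. Under $Q$, the vectors $\rho_Tx$ and $\varphi$ are independent given $Z_T$. By the Signal Lemma and the Tracking Lemma,
\[
c_1-2\Delta\le\EE_Q\ip{\rho_Tx}\varphi\le Q(\cB)+2\gamma\le P_x(\cB)+\Delta+2\gamma\le\Delta+4\gamma .\qedhere
\]
\end{proof}

Take $T$ of order $k^{2/m}$ and apply Lemma~\ref{res-amp}(2). We obtain a stationary binary process with $\KL(P\|Q)\ge ck^{-2/m}$ for all $k$-state $Q$. The quantum example proves Theorem~\ref{res-quant}(2). The spherical example with $d=r-1$ proves Theorem~\ref{res-main}(2) for $r\ge4$.

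\subsection{Rank three}

Rotations of the plane have no spectral gap. We use instead a stable version of the polygon argument of Dmitriev and Dynkin \cite{DD}.

\begin{proof}[Proof of Theorem \ref{res-main}(2) for $r=3$]
We may assume that $k$ is large. Take the spherical example in $\RR^2=\CC$, with $R_+=R_-=e^{i\theta}$ and $\theta=1/k$. Let $T=C_0k^2$, where $C_0$ is a large integer. Condition \eqref{eqn-equi} holds, since its left side is at least $\frac12-1/(2T\sin\theta)$. By Lemma~\ref{res-amp}, it suffices to rule out $\TV(P_x^{2T},Q^{2T})\le c_1/4$ for a unit vector $x$ and a $k$-state HMM $Q$.

Suppose this inequality holds. Let $M=M_++M_-$ be the transition matrix of $Q$, and let $f(z)\in\CC$ be the mean of $\varphi(Y_1,\dots,Y_T)$ when $Q$ starts in state $z$. Put
\[
h=\frac1T\sum_{j=0}^{T-1}e^{-ij\theta}M^jf\in\CC^k .
\]
The Signal Lemma gives $\ip x{\pi h}\ge c_1/2$. Also $\|h\|_\infty\le1$ and $\|Mh-e^{i\theta}h\|_\infty\le2/T$. The entries of $Mh$ lie in the convex hull of the entries of $h$. So the support function $s(\omega)=\max_z\operatorname{Re}(e^{-i\omega}h(z))$ of this polygon satisfies
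\begin{equation}\label{eqn-supp}
s(\omega-\theta)\le s(\omega)+2/T\qquad\text{for all }\omega.
\end{equation}
The function $s$ is $1$-Lipschitz, and its maximum is at least $c_1/2$. Iterating \eqref{eqn-supp} at most $7k$ times gives $\min s\ge c_1/2-\theta-14k/T\ge c_1/4$. Hence every vertex of the polygon has modulus at least $c_1/4$.

The circle of directions splits into at most $k$ arcs, of lengths $L_j$, on which $s(\omega)=r_j\cos(\omega-\omega_j)$ with $r_j\ge c_1/4$. When $\omega$ and $\omega-\theta$ both lie in the $j$th arc,
\[
s(\omega-\theta)-s(\omega)=2r_j\sin(\theta/2)\sin(\omega-\omega_j-\theta/2).
\]
The integral of $|\sin|$ over an interval of length $L\le2\pi$ is at least $L^2/\pi^2$. Therefore
\[
\int_0^{2\pi}|s(\omega-\theta)-s(\omega)|\,d\omega\ge c\,\theta\sum_j(L_j-\theta)_+^2\ge c\,\theta\,\frac{(2\pi-1)^2}k\ge\frac c{k^2}.
\]
But $s(\omega-\theta)-s(\omega)$ has integral zero, so \eqref{eqn-supp} bounds the left side by $8\pi/T$. This is a contradiction when $C_0$ is large.
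\end{proof}

\section{Proving the Tracking Lemma}\label{sec-track}

That rounding errors accumulate in a classical memory which imitates a rotating qubit is a familiar idea; see Galv\~ao and Hardy \cite{GH}. Here the HMM also chooses the rotations, and could favor words which are easy to track. We first show that successful tracking produces an approximate orbit through prescribed sets of at most $k$ points. We then show that few words admit such an orbit.

\subsection{A reverse martingale}

Write $T=\ell J$, with $\ell$ to be chosen, and cut the word into $J$ blocks of length $\ell$. Let $g_i\in G$ be $\rho$ of the $i$th block, and let $z_i=Z_{i\ell}$. Under $Q$, define
\[
v_i=\EE[g_i\cdots g_1x\mid z_i]\qquad(0\le i\le J).
\]
Each $v_i$ takes at most $k$ values, and we must bound $\EE|v_J|$.

Let $\mathcal G_i$ be the $\sigma$-algebra generated by $z_i,g_{i+1},z_{i+1},\dots,g_J,z_J$. These decrease with $i$. By the Markov property,
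\[
W_i:=\EE[\rho_Tx\mid\mathcal G_i]=g_J\cdots g_{i+1}v_i .
\]
So $W_J,W_{J-1},\dots,W_0$ is a martingale in the unit ball, with $|W_i|=|v_i|$ and $|W_i-W_{i-1}|=|v_i-g_iv_{i-1}|$. Its increments are orthogonal, whence
\[
\EE\sum_{i=1}^J|v_i-g_iv_{i-1}|^2\le1 .
\]
Stop the martingale when its length first drops below $\gamma$, or at $W_0$ if this never happens. Optional stopping gives $\EE|v_J|\le\gamma+\Pr(\min_i|v_i|\ge\gamma)$. Together with Markov's inequality, this shows that the event
\[
\mathcal E=\Big\{\min_i|v_i|\ge\gamma,\quad\sum_i|v_i-g_iv_{i-1}|^2\le1/\gamma\Big\}
\]
has probability at least $\EE|v_J|-2\gamma$.

\subsection{Words with an approximate orbit}

Put $\delta=J^{-1/2}$. Among the values of $v_i$ which have length at least $\gamma$, choose a maximal $\delta$-separated subset $\Lambda_i$. These sets are not random, and $|\Lambda_i|\le k$. For a word $w\in\{\pm1\}^T$ with block rotations $g_1,\dots,g_J$, define
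\[
S(w)=\sum_{x_0\in\Lambda_0,\dots,x_J\in\Lambda_J}\ \prod_{i=1}^J\exp\big(-|x_i-g_ix_{i-1}|^2/\delta^2\big).
\]
Put $b=8+2/\gamma$ and $\cB=\{w:S(w)\ge e^{-bJ}\}$.

On $\mathcal E$ we can choose $x_i\in\Lambda_i$ within $\delta$ of $v_i$, and then
\[
\delta^{-2}\sum_i|x_i-g_ix_{i-1}|^2\le\delta^{-2}\sum_i\big(2|v_i-g_iv_{i-1}|^2+8\delta^2\big)\le bJ .
\]
So the emitted word lies in $\cB$. This proves $\EE|v_J|\le Q(\cB)+2\gamma$.

\subsection{Such words are rare}

Under $U$ the $g_i$ are independent. Hence $\EE_US=\one^\top N_J\cdots N_1\one\le k\prod_i\|N_i\|$, where $N_i$ is the matrix
\[
N_i(p,q)=\EE_U\exp\big(-|p-g_iq|^2/\delta^2\big),\qquad p\in\Lambda_i,\ q\in\Lambda_{i-1},
\]
and $\|\cdot\|$ is the Euclidean operator norm.

For $p\in\RR^d$, let $\psi_p\in L^2(\RR^d)$ be the positive unit vector proportional to $v\mapsto\exp(-2|v-p|^2/\delta^2)$. Then
\[
\ip{\psi_p}{\psi_q}=\exp(-|p-q|^2/\delta^2)\qquad\text{and}\qquad g\psi_p=\psi_{gp}.
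\]
Let $\Psi_i:\ell^2(\Lambda_i)\to L^2(\RR^d)$ send the basis vector at $p$ to $\psi_p$. Since $\Lambda_i$ is $\delta$-separated, a volume count bounds the row sums of the Gram matrix $\Psi_i^*\Psi_i$ by a constant depending only on $d$. So $\|\Psi_i\|\le C$. In the representation of $G$ on $L^2(\RR^d)$, we have
\[
N_i=\Psi_i^*\cA^\ell\Psi_{i-1}=\Psi_i^*(\cA^\ell-\Pi)\Psi_{i-1}+\Psi_i^*\Pi\Psi_{i-1}.
\]
The first term has norm at most $C\lambda^\ell$, by Proposition~\ref{res-gap}. The second is a matrix with at most $k$ rows and columns. By Lemma~\ref{res-orbit}, its entries satisfy
\[
\int_Ge^{-|p-gq|^2/\delta^2}d\mu(g)=\int_0^\infty2se^{-s^2}\mu\{g:|p-gq|\le s\delta\}\,ds\le C(\delta/\gamma)^m .
\]
Thus
\[
\|N_i\|\le C\lambda^\ell+C\gamma^{-m}kJ^{-m/2}.
\]
Choose $\ell$, independently of $k$, so that the first summand is at most $\frac12e^{-b-1}$. If $J$ is at least a large enough multiple of $k^{2/m}$, then the second summand has the same bound, and also $ke^{-J}\le\gamma^2$. Markov's inequality now gives
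\[
U(\cB)\le e^{bJ}\,\EE_US\le ke^{-J}\le\gamma^2 .
\]
This completes the proof of the Tracking Lemma, and hence of Theorems \ref{res-main} and \ref{res-quant}.\qed

\section{A single process which is hard to approximate}\label{sec-single}

\begin{thm}[Fixed Process Theorem]\label{res-single}
There is a stationary $2$-dimensional quantum process $P$ on four letters, and there are constants $c,C>0$, such that for every $k\ge1$ and every $k$-state HMM $Q$,
\[
\KL(P\|Q)\ge c\,k^{-C}.
\]
\end{thm}

With Theorem~\ref{res-quant}(1), this shows that the number of states needed to approximate $P$ within $\varepsilon$ is $\varepsilon^{-\Theta(1)}$.

Let $G=SO(3)$, with $R_\pm$ as in Proposition~\ref{res-gap}, and fix a unit vector $e\in\RR^3$. The state $x$ lies in the unit ball, which is the Bloch ball of a qubit. Each of the letters $\pm$ has probability $\frac14$ and sends $x$ to $R_\pm x$. Two further letters, $\uparrow$ and $\downarrow$, record a projective measurement. They have probabilities $\frac14(1+\ip ex)$ and $\frac14(1-\ip ex)$, and send $x$ to $e$ and $-e$ respectively.

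\subsection{Approximation by sums of nonnegative products}

The relevant function on $G$ is $F(g)=\frac12(1-\ip{ge}e)$. All integrals below use Haar probability measure.

\begin{lem}\label{res-prod}
Let $S$ be a sum of $N$ functions on $G^{13}$, each a product of thirteen nonnegative integrable functions of one variable. Then
\[
\int\big|S(g_1,\dots,g_{12},h)-F(hg_{12}\cdots g_1)\big|\ge cN^{-C}.
\]
\end{lem}

The proof uses the smoothing of convolutions on groups with few small representations, familiar from the theory of quasirandom groups \cite{Gow}. Smooth nonnegative summands cannot reproduce the quadratic zero of $F$.

\begin{proof}
Suppose the integral is at most $\zeta$, where $0<\zeta<1$, and put $\tau=\zeta^{1/24}$. Write
\[
S=\sum_\sigma p_\sigma f_{\sigma,1}(g_1)\cdots f_{\sigma,12}(g_{12})B_\sigma(h),
\]
where the $f_{\sigma,i}$ and $B_\sigma$ are probability densities. Then $\sum_\sigma p_\sigma\le2$.

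\emph{Step 1: truncation.} Discard the terms with $p_\sigma<2\sqrt\zeta$, at a cost of at most $2N\tau$ in $L^1$. Fix a remaining term and omit the index $\sigma$. Let $\nu_i$ be the measure with density $f_i$, and let $L_i>0$ be least with $\nu_i\{f_i>L_i\}\le\tau$. The set $\Omega_i=\{f_i\ge L_i\}$ has $\nu_i(\Omega_i)\ge\tau$, and its Haar measure is at most $\nu_i(\Omega_i)/L_i$. Integrating over $\Omega_1\times\dots\times\Omega_{12}\times G$ and using $F\le1$ gives
\[
p\prod_i\nu_i(\Omega_i)\le\prod_i\frac{\nu_i(\Omega_i)}{L_i}+\zeta .
\]
Hence $p\le\prod_iL_i^{-1}+\sqrt\zeta$, and so $p\prod_iL_i\le2$. Let $f_i'$ equal $f_i$ where $f_i\le L_i$, and $0$ elsewhere. Then $\|f'_i\|_2^2\le L_i$. Making this replacement in all terms costs at most $24\tau$ in $L^1$.

\emph{Step 2: smoothing.} Let $A_\sigma=p_\sigma\,f'_{\sigma,12}*\cdots*f'_{\sigma,1}\ge0$. The group $G$ has one irreducible representation in each odd dimension $q$. By Plancherel's formula, the Fourier coefficient of $f'_i$ there has Hilbert--Schmidt norm at most $\sqrt{L_i/q}$. Each derivative of the representation costs a factor $O(q)$. So Fourier inversion gives
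\[
\|A_\sigma\|_{C^3}\le Cp\prod_i\sqrt{L_i}\ \sum_qq\cdot q^3\cdot q^{-6}\le M
\]
for an absolute constant $M\ge1$. Put $E_h(g)=\sum_\sigma B_\sigma(h)A_\sigma(g)-F(hg)$. Pushing forward under multiplication contracts $L^1$, so $\iint|E_h(g)|\le27N\tau$.

By Markov's inequality, there is a set $\mathcal H\subset G$ of measure at least $\frac12$ on which $\sum_\sigma B_\sigma(h)\le4N$ and $\|E_h\|_1\le108N\tau$. For $h\in\mathcal H$, the Gagliardo--Nirenberg inequality in dimension three gives
\[
\|E_h\|_{C^2}\le C\|E_h\|_{C^3}^{5/6}\|E_h\|_1^{1/6}\le CN\tau^{1/6}=:\xi .
\]
It suffices to prove $\xi\ge cN^{-5}$, so we may assume $\xi\le\frac14$.

\emph{Step 3: the quadratic zero.} Let $a_t$ be rotation by $t$ about an axis orthogonal to $e$, so that $F(a_t)=\frac12(1-\cos t)$. Write $\partial A(g)$ for the derivative of $A(ga_t)$ at $t=0$. For $h\in\mathcal H$ and $g=h^{-1}$, we obtain
\[
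\sum_\sigma B_\sigma(h)A_\sigma(g)\le\xi,\qquad\sum_\sigma B_\sigma(h)\,\partial^2A_\sigma(g)\ge\tfrac14 .
\]
Put $\kappa=1/(32N)$. The indices with $\partial^2A_\sigma(g)\ge\kappa$ contribute at least $\frac18$ to the second sum. Their weights $B_\sigma(h)$ therefore total at least $1/(8M)$, and one of them has $A_\sigma(g)\le8M\xi$. So $\mathcal H^{-1}$ is covered by the sets
\[
\Gamma_\sigma=\{A_\sigma\le8M\xi,\ \ \partial^2A_\sigma\ge\kappa\}.
\]
Cut each circle $\{ga_t\}$ into $O(1/\kappa)$ arcs of length at most $\kappa/(2M)$. On an arc which meets $\Gamma_\sigma$, we have $\partial^2A_\sigma\ge\kappa/2$. Since $A_\sigma$ is nonnegative at their midpoint, any two points of $\Gamma_\sigma$ on this arc are within $4\sqrt{8M\xi/\kappa}$ of each other. Hence $\Gamma_\sigma$ has measure at most $CN^{3/2}\sqrt\xi$. Summing over $\sigma$ gives $\frac12\le CN^{5/2}\sqrt\xi$, as required.
\end{proof}

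\subsection{Proving the Fixed Process Theorem}

Give $G$ a bi-invariant metric, and let $w$ be uniform in $\{\pm\}^\ell$. Suppose $f$ is $1$-Lipschitz with mean zero. Then $g\mapsto\EE f(\rho(w)g)$ is $1$-Lipschitz, and has $L^2$ norm at most $C\lambda^\ell$ by Proposition~\ref{res-gap}. Since $\dim G=3$, its supremum norm is at most $C\lambda^{2\ell/5}$. By Kantorovich duality, we can couple $w$ with a Haar element $g$ so that
\begin{equation}\label{eqn-couple}
\EE\operatorname{dist}(\rho(w),g)\le C\lambda^{2\ell/5}.
\end{equation}

Let $x=g_0e$ be a unit vector, let $Q$ be a $k$-state HMM, and put $n=13\ell+1$ and $\Delta=\TV(P_x^n,Q^n)$. For $w_1,\dots,w_{13}\in\{\pm\}^\ell$,
\[
2^{13\ell+1}P_x(w_1\cdots w_{13}{\downarrow})=2^{-13\ell}F\big(\rho(w_{13})\cdots\rho(w_1)g_0\big).
\]
This measure is within $2^{13\ell+2}\Delta$ in $\ell^1$ of $2^{13\ell+1}Q(w_1\cdots w_{13}{\downarrow})$. Splitting according to the hidden states between blocks writes the latter as a sum of $k^{12}$ nonnegative product measures.

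In each coordinate, apply the Markov kernel which draws $g$ given $w$ in our coupling. This contracts $L^1$ distances and sends product measures to product densities. By \eqref{eqn-couple}, it sends the displayed measure to a density within $C\lambda^{2\ell/5}$ of $F(g_{13}\cdots g_1g_0)$. We absorb $g_0$ into $g_1$, and Lemma~\ref{res-prod} gives
\[
2^{13\ell+2}\Delta+C\lambda^{2\ell/5}\ge ck^{-C}.
\]
Taking $\ell=\lceil C'\log(2k)\rceil$ with $C'$ large yields $\Delta\ge(2k)^{-C''}$. Lemma~\ref{res-amp}(2) completes the proof, since its fixed point $x_*$ does not depend on $k$.\qed

\section{Applications and future directions}\label{sec-app}

\subsection{Nonnegative tensor trains}

The \emph{tensor train rank} of a distribution on $A^n$ is the largest rank of its flattenings $A^t\times A^{n-t}$. Inhomogeneous $k$-state HMMs are the normalized nonnegative tensor trains of rank at most $k$; see \cite{GSP}.

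\begin{cor}\label{res-tt}
Fix $r\ge4$, $0<\varepsilon<1$, and an alphabet with $|A|\ge2$. Let $k(n)$ be the least $k$ such that every distribution on $A^n$ of tensor train rank at most $r$ is within total variation $\varepsilon$ of an inhomogeneous $k$-state HMM. Then
\[
k(n)=\Theta\big(n^{(r-2)/2}\big).
\]
For the length-$n$ distributions of $D$-dimensional quantum processes, the corresponding number is $\Theta(n^{D-1})$.
\end{cor}

\begin{proof}
For the upper bound, let $K_t$ be the convex hull of the conditional distributions of the last $n-t$ letters given the first $t$. It has dimension at most $r-1$, and $\tau_a$ maps its cone into the cone over $K_{t+1}$. Round each $K_t$ to a polytope as in Lemma~\ref{res-round}, with parameter $\varepsilon'=\varepsilon/(n+1)$, and omit the stationarity step. This gives $Q\ge(1-\varepsilon')^{n+1}P\ge(1-\varepsilon)P$, and hence $\TV\le\varepsilon$. In the quantum case, use the polytope from the proof of Theorem~\ref{res-quant}(1).

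For the lower bound, fix $j$ with $1-e^{-jc_1^2/72}>\varepsilon$. Let $T$ be the largest multiple of $\ell$ with $2Tj\le n$. By Corollary~\ref{res-sep} and Lemma~\ref{res-amp}(1), every model with $k\le cn^{m/2}$ states is at distance more than $\varepsilon$ from $P_x^n$.
\end{proof}

In particular, the classical memory needed to imitate one qubit for $n$ steps is $\log_2n+O(1)$ bits in the worst case.

\subsection{What invariants say about the number of states}

Take $r=4$. By Proposition~\ref{res-cone} and the proof above, there is a binary distribution on $n$ nodes which satisfies every invariant of the $4$-state model, yet has total variation distance at least $0.99$ from every HMM with fewer than $cn$ states. So the invariants alone cannot select the number of hidden states, even approximately.

They do give an upper bound. If a process satisfies the $4$-state invariants at every length, then Lemma~\ref{res-round}, without the stationarity step, reproduces its first $n$ letters within $0.01$ using $O(n)$ states. For every $r\ge3$, Theorem~\ref{res-main} gives the best possible bound of this kind on the relative entropy rate, up to a constant depending on $r$.

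\subsection{Open questions}

The exponent obtained in the Fixed Process Theorem is large and is presumably far from optimal.

\begin{que}
How slowly can $\inf_Q\KL(P\|Q)$ decay with the number of states of $Q$, for one fixed process $P$ of rank $r$?
\end{que}

Our argument in rank three uses a fixed transition matrix, which is why Corollary~\ref{res-tt} assumes $r\ge4$.

\begin{que}
Does Corollary~\ref{res-tt} hold for $r=3$?
\end{que}

Finally, some processes of rank three have no finite-dimensional quantum realization \cite{FLW}.

\begin{que}
What is the optimal rate for approximating processes of rank $r$ by $D$-dimensional quantum processes?
\end{que}

\begin{thebibliography}{99}\small
\bibitem{And} B. D. O. Anderson. The realization problem for hidden Markov models. \emph{Math. Control Signals Systems} 12 (1999).
\bibitem{BdS} Y. Benoist and N. de Saxc\'e. A spectral gap theorem in simple Lie groups. \emph{Invent. Math.} 205 (2016). arXiv:1405.1808.
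\bibitem{BK} D. Blackwell and L. Koopmans. On the identifiability problem for functions of finite Markov chains. \emph{Ann. Math. Statist.} 28 (1957).
\bibitem{BG} J. Bourgain and A. Gamburd. A spectral gap theorem in $SU(d)$. \emph{J. Eur. Math. Soc.} 14 (2012).
\bibitem{BrG} E. Breuillard and T. Gelander. On dense free subgroups of Lie groups. \emph{J. Algebra} 261 (2003).
\bibitem{Cri} A. Critch. Binary hidden Markov models and varieties. arXiv preprint, 2012.
\bibitem{DKN} G. De las Cuevas, A. Klingler and T. Netzer. Approximate tensor decompositions: disappearance of many separations. arXiv:2004.10219.
\bibitem{Dha} S. W. Dharmadhikari. Sufficient conditions for a stationary process to be a function of a finite Markov chain. \emph{Ann. Math. Statist.} 34 (1963).
\bibitem{DN} S. W. Dharmadhikari and M. G. Nadkarni. Some regular and non-regular functions of finite Markov chains. \emph{Ann. Math. Statist.} 41 (1970).
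\bibitem{DD} N. Dmitriev and E. Dynkin. On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946).
\bibitem{FLW} M. Fanizza, J. Lumbreras and A. Winter. Quantum theory in finite dimension cannot explain every general process with finite memory. arXiv:2209.11225.
\bibitem{FGS} L. Finesso, A. Grassi and P. Spreij. Approximation of stationary processes by hidden Markov models. arXiv:math/0606591.
\bibitem{FR} M. Fox and H. Rubin. Functions of processes with Markovian states. \emph{Ann. Math. Statist.} 39 (1968).
\bibitem{GH} E. F. Galv\~ao and L. Hardy. Substituting a qubit for an arbitrarily large number of classical bits. \emph{Phys. Rev. Lett.} 90 (2003).
\bibitem{Gil} E. J. Gilbert. On the identifiability problem for functions of finite Markov chains. \emph{Ann. Math. Statist.} 30 (1959).
\bibitem{GSP} I. Glasser, R. Sweke, N. Pancotti, J. Eisert and J. I. Cirac. Expressive power of tensor-network factorizations for probabilistic modeling. arXiv:1907.03741.
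\bibitem{Gow} W. T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem{Hel} A. Heller. On stochastic processes derived from Markov chains. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{MW} A. Monr\`as and A. Winter. Quantum learning of classical stochastic processes: the completely positive realization problem. \emph{J. Math. Phys.} 57 (2016).
\bibitem{NNR} M. Nasz\'odi, F. Nazarov and D. Ryabogin. Fine approximation of convex bodies by polytopes. \emph{Amer. J. Math.} 142 (2020). arXiv:1705.01867.
\bibitem{Sch} A. Sch\"onhuth. Generic identification of binary-valued hidden Markov processes. arXiv preprint, 2011.
\bibitem{Vid} M. Vidyasagar. The complete realization problem for hidden Markov models: a survey and some new results. \emph{Math. Control Signals Systems} 23 (2011).
\end{thebibliography}
\end{document}
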